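\documentclass[peerreview]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{On the hardness of correcting worst case errors in unique-neighbor expander codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a regular LDPC code whose Tanner graph is a unique-neighbor expander. Such a code has linear minimum distance, and iterative decoding recovers any sufficiently small constant fraction of erasures. The known efficient decoders for a constant fraction of worst case errors all require more of the graph. We show that this is unavoidable, assuming the randomized exponential time hypothesis. For all degrees $d>c\ge4$ there are constant expansion parameters such that no polynomial time algorithm corrects a fraction $\gamma$ of errors on all $(c,d)$-regular graphs with these parameters, however small the constant $\gamma>0$ is. The proof encodes the satisfying assignment of a circuit as an arbitrarily sparse error pattern, while keeping the degrees and the expansion fixed. We then extend the result to a vanishing fraction of errors, and to graphs that also have vertex expansion arbitrarily close to $1/2$.
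\end{abstract}

\section{Introduction}
Low-density parity-check (LDPC) codes \cite{gal} and their generalization by Tanner \cite{tanner} combine a large minimum distance with fast decoding. In this paper we ask how much must be known about the Tanner graph in order to obtain the second property along with the first. We consider worst case errors: the decoder has to correct every pattern of at most $\gamma N$ errors, where $N$ is the blocklength and $\gamma>0$ is a constant.

Zyablov and Pinsker \cite{zp} proved that bit flipping does this for almost all $(c,d)$-regular codes with left degree $c\ge5$. Burshtein treated $c=4$ \cite{bur08}, and recently relaxed the corresponding conditions for generalized LDPC codes \cite{bur25}. Other works isolate a property of the graph that suffices for decoding. A graph has vertex expansion $\delta$ if every set $S$ of at most $\alpha N$ variable nodes has at least $\delta c|S|$ neighbors. Sipser and Spielman \cite{ss} showed that $\delta>3/4$ suffices for bit flipping, and similar arguments apply to message passing \cite{bm}. The requirement was lowered to $\delta>2/3+1/(3c)$ in \cite{feldman} and to $\delta>2/3-1/(6c)$ in \cite{vid}. For component codes of minimum distance $d_0$, sufficient conditions were given in \cite{chil}, in \cite{cheng} ($\delta d_0>3$) and in \cite{zg} ($\delta d_0>2$). The converse results in \cite{vid,cheng} exhibit graphs whose codes have constant minimum distance. They do not address codes that can correct many errors in principle.

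Linear minimum distance follows from a weaker property, unique-neighbor expansion: every small set $S$ has $\Omega(|S|)$ check nodes that are joined to it by exactly one edge. Explicit constructions of such graphs have received much attention, see e.g.\ \cite{ac,hmmp}. The property guarantees that a linear number of erasures can be recovered in linear time. It also guarantees that every low weight error pattern violates a number of checks proportional to its weight. It is therefore natural to expect that some efficient decoder corrects a constant fraction of errors, perhaps a very small one, on every unique-neighbor expander.

We show that no such decoder exists, unless the randomized exponential time hypothesis fails. This holds for every pair of degrees $d>c\ge4$, for example for $(4,8)$-regular codes. The order of the quantifiers matters. The degrees and the expansion parameters are fixed first, and decoding is then hard for \emph{every} $\gamma>0$. The result covers all efficient algorithms that take the graph as input, whether iterative or not. By comparison, the NP-hardness results in \cite{bmt,dms} concern unstructured codes and radii above half the minimum distance.

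The construction uses several known ideas. A hidden solution is encoded by indicators of affine subspaces, as in the Grassmann encoding of \cite{kms}. To keep the encoding short we use only subspaces that are assembled from low rank matrices in the pattern of a Hadamard code. This pattern is taken from Golowich's Grassmannian expanders \cite{gol}. The extremal role of products of two linear functions appears in \cite{ak}, and the comparison of a local distance with an eigenvalue appears in \cite{ss}. Routing networks \cite{ps}, multiplication codes \cite{meir} and degree reduction by expanders \cite{py} are standard tools in the theory of probabilistic proofs. The main new step is to prove that the resulting graph is a unique-neighbor expander, with parameters that do not deteriorate as the hidden word becomes sparser.

Section \ref{sec:back} gives definitions and states the known results that we use. Section \ref{sec:main} presents the main theorem and its proof. Section \ref{sec:ext} contains two extensions, and Section \ref{sec:conc} lists open problems.

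\section{Background}\label{sec:back}
\subsection{Unique-neighbor expander codes}
All codes are binary unless stated otherwise, and each check node is a single parity check. For a set $S$ of variable nodes, let $e(S)$ be the number of edges incident to $S$, and let $u(S)$ be the number of check nodes joined to $S$ by exactly one edge.

\begin{definition}
A Tanner graph with $E$ edges is an \emph{$(\alpha,\epsilon)$ unique-neighbor expander} if $u(S)\ge\epsilon\,e(S)$ whenever $e(S)\le\alpha E$.
\end{definition}

For a $(c,d)$-regular graph this says that $u(S)\ge\epsilon c|S|$ whenever $|S|\le\alpha N$. The code then has rate at least $1-c/d$ and minimum distance larger than $\alpha N$. Our intermediate graphs are irregular and have parallel edges. The final graphs are regular and simple.

A \emph{decoder} for a class of graphs is a possibly randomized algorithm that receives a graph and a word. It \emph{corrects $\gamma N$ errors} if, for every graph in the class and every codeword corrupted in at most $\gamma N$ positions, it returns that codeword with probability at least $2/3$.

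\subsection{Known results}
The randomized exponential time hypothesis (rETH) implies, by sparsification \cite{ipz}, that no randomized algorithm decides the satisfiability of 3-CNF formulas with $n$ clauses in time $2^{o(n)}$. We also use the following facts.

\begin{enumerate}
\item[F1)] \emph{Isolation} \cite{vv}. A formula with $n$ clauses can be converted in randomized polynomial time to a circuit with $n(\log n)^{O(1)}$ gates, all of whose satisfying assignments satisfy the formula. If the formula is satisfiable, then with probability $\Omega(1/n)$ the circuit has exactly one satisfying assignment. (The size bound follows by using Toeplitz hashing and fast polynomial multiplication.)
\item[F2)] \emph{Linearity testing} \cite{blr}. If a map $g$ between finite abelian groups satisfies $g(x+y)=g(x)+g(y)$ for all but a sufficiently small fraction $\eta$ of the pairs, then it agrees with a homomorphism on all but a fraction $O(\eta)$ of the points.
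\item[F3)] \emph{Multiplication codes} \cite{gs,shum}. For every $k$ one can construct in polynomial time linear codes $\mathcal A,\mathcal B$ of length $O(k)$ over $\F_{64}$, such that $\mathcal A$ has dimension $k$, $\mathcal B$ has relative distance at least $1/4$, and the coordinatewise product of any two words of $\mathcal A$ is in $\mathcal B$.
\item[F4)] \emph{Routing} \cite{benes}. Every permutation of $\{0,1\}^k$ is an efficiently computable product of $2k-1$ permutations, each of which swaps some pairs of strings that differ only in one fixed coordinate.
\item[F5)] \emph{Expanders.} Fix $l\ge3$. There is $h>0$ such that on every even number of vertices one can efficiently construct a loopless $l$-regular multigraph in which at least $h|B|$ edges leave every set $B$ of at most half the vertices \cite{alon}. Also, for $d>l$, a random $(l,d)$-regular Tanner graph has vertex expansion $3/5$, for some constant $\alpha>0$, with probability $1-o(1)$ \cite[Theorem 8.7]{ru}. It is simple with probability bounded away from zero.
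\end{enumerate}

A nonzero Boolean function of degree at most $k$ is nonzero on at least a fraction $2^{-k}$ of its domain. Densities, inner products and Fourier coefficients refer to the uniform probability measure, and random choices are uniform and independent unless stated otherwise.

\section{The worst case error correction of unique-neighbor expander codes}\label{sec:main}
\begin{theorem}\label{thm:main}
Assume rETH and let $d>c\ge4$. There exist $\alpha,\epsilon>0$ such that, for every $\gamma>0$, no polynomial time decoder for the $(c,d)$-regular $(\alpha,\epsilon)$ unique-neighbor expanders corrects $\gamma N$ errors. The same holds for decoders with running time $2^{(\log N)^{2-\eta}}$, for any fixed $\eta>0$.
\end{theorem}

We will derive it from the following unconditional statement.

\begin{theorem}\label{thm:red}
Let $d>c\ge4$. There are positive constants $\alpha,\epsilon,C,j_0$ and a randomized algorithm that, given a circuit with $n$ gates and an integer $r\ge j_0$, outputs a $(c,d)$-regular Tanner graph and a syndrome in time
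\begin{equation}\label{eq:time}
2^{O(r(2^r\sqrt n\log n+4^r))}.
\end{equation}
If the circuit has exactly one satisfying assignment, then the following hold together with probability at least $1/C$.
\begin{enumerate}
\item The graph is a simple $(\alpha,\epsilon)$ unique-neighbor expander.
\item The syndrome belongs to an error pattern of weight at most $C(2/3)^rN$, which contains the satisfying assignment in known coordinates.
\end{enumerate}
\end{theorem}

The graph has levels $0,\ldots,r$. The size of level $j$ is proportional to $(3/2)^j$, and the error pattern occupies a fraction $2^{-j}$ of it. Only the checks at level $0$ are unsatisfied. Thus the weight of the pattern decays with the distance from the unsatisfied checks, but its tail reaches the largest level.

Until the end of the proof of Theorem \ref{thm:red} we assume that the circuit has exactly one satisfying assignment. The construction itself does not use the assignment.

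\subsection{From a circuit to matrix equations}
Let $Z$ be an unknown $m\times m$ matrix over $\F_2$. A \emph{form with $k$ terms} is an expression
\[
\phi(Z)=\kappa+\sum_{l=1}^k e_l^TZe_l',\qquad \kappa\in\F_2,\quad e_l,e_l'\in\F_2^m .
\]

\begin{lemma}\label{lem:eq}
There are absolute constants $s$ and $\zeta>0$ with the following property. For some $m=O(\sqrt n\log n)$, one can compute from the circuit in time $2^{O(m)}$ a list of equations
\begin{equation}\label{eq:quad}
\sum_{k=1}^s\phi_k(Z)\phi_k'(Z)=0 ,
\end{equation}
where all forms have $s$ terms. The list has a solution $Z^*$ that is symmetric, has zero diagonal, and contains the satisfying assignment in known entries. Every $Z\ne Z^*$ violates at least a fraction $\zeta$ of the equations.
\end{lemma}

\begin{proof}
We first write a uniquely solvable system over $\F_{64}$ with a bounded number of unknown square matrices of side $O(\sqrt n\log n)$, and a bounded number of constraints. Each constraint is either \emph{linear}, $\sum_iA_iX_iB_i=H$ with a bounded number of terms and fixed $A_i,B_i,H$, or an entrywise \emph{product}, $X\circ X'=X''$. Compound expressions reduce to these by naming their subexpressions.

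We may assume that all gates are NAND gates, that every input is used and, by repeating gates, that $n=4^k$. Arrange the values at the two inputs and at the output of the gates in $2^k\times2^k$ matrices $X_1,X_2,X_3$. Require that $X_i\circ X_i=X_i$, that $X_3+X_1\circ X_2$ be the all-one matrix, and that the output of the circuit be $1$. Let
$X=\left(\begin{smallmatrix}X_1&X_2\\X_3&0\end{smallmatrix}\right)$.
Entries that belong to the same wire must agree. This is the condition $\pi X=X$ for a permutation $\pi$ of the entries whose cycles are the wires.

By F4, $\pi=\pi_L\cdots\pi_1$ with $L=O(\log n)$ and
\[
\pi_iX=X+M_i\circ(X+A_iXB_i),
\]
where $M_i$ is a $0/1$ matrix and $A_i,B_i$ are permutation matrices. Let $M,A,B$ be the block diagonal matrices with these blocks. Introduce an unknown $Y$, constrained by a product with a fixed mask to be block diagonal, whose first block is $X$. Require that $Y+M\circ(Y+AYB)$ equal $Y$ with its blocks shifted cyclically. This forces block $i+1$ to be $\pi_i\cdots\pi_1X$, and it forces $\pi X=X$.

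Next we make the products robust. Let $G$ be a systematic generator matrix of the code $\mathcal A$ in F3, acting on columns. Replace each constraint $X\circ X'=X''$ by
\begin{equation}\label{eq:rob}
(GXG^T)\circ(GX'G^T)=\hat X ,
\end{equation}
where $\hat X$ is a new unknown. Add linear constraints saying that the rows and columns of $\hat X$ are in $\mathcal B$, and that its systematic part is $X''$. The solution is still unique. If all linear constraints hold and \eqref{eq:rob} fails, then the two sides differ by a nonzero word of $\mathcal B\otimes\mathcal B$, so a random entry reveals the failure with probability at least $1/16$. A failing linear constraint is revealed with probability at least $1/4$ by multiplying it on both sides by random vectors. Each of these tests is an equation of degree at most two in a bounded number of values $v^TXv'$.

Finally, expand everything in a basis of $\F_{64}$ over $\F_2$ that contains $1$. Place the resulting binary matrices along the diagonal of a matrix $W$, and put $Z=\left(\begin{smallmatrix}0&W\\W^T&0\end{smallmatrix}\right)$. This shape is enforced by $Z=Z^T$ and by the vanishing of a bounded number of blocks, which are again tested with random vectors. A quadratic polynomial in a bounded number of values $e^TZe'$ can be written as in \eqref{eq:quad}. Giving an equal share of the list to each of the boundedly many families of tests proves the lemma.
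\end{proof}

\subsection{The graph}
Let $j_0$ be a large absolute constant, to be fixed later. For $0\le j\le r$ put $p=p_j=j_02^{r-j}$ and $I_j=\F_2^j\setminus\{0\}$. A \emph{point of level $j$} is a pair $\omega=(\theta,f)$, where $f\in\F_2^j$ and
\[
\theta=(\theta_i)_{i\in I_j},\qquad \theta_i=(U_i,V_i),\qquad U_i,V_i\in\F_2^{p\times m}.
\]
Denote the set of these points by $\Omega_j$. Define
\[
\beta_Z(U,V)=\tr(UZV^T),\qquad h^*(\theta)=\sum_{i\in I_j}\beta_{Z^*}(\theta_i)\,i\in\F_2^j .
\]
The \emph{offset} of $(\theta,f)$ is $f+h^*(\theta)$. A point is \emph{planted} if its offset is zero. The planted points have density $2^{-j}$. Level $0$ consists of one point, which is planted.

The symplectic group $\Sp=\Sp_{2p}(\F_2)$ acts on a pair $(U,V)$, viewed as a $2p\times m$ matrix, by left multiplication. It preserves $U^TV+V^TU$. Writing $Z^*=Y+Y^T$ gives $\beta_{Z^*}(U,V)=\tr(Y(U^TV+V^TU))$, so $\Sp$ preserves $\beta_{Z^*}$. It contains the maps $(U,V)\mapsto(V,U)$ and $(U,V)\mapsto(gU,g^{-T}V)$, $g\in\GL_p(\F_2)$. It is closed under transposition and is transitive on nonzero vectors. Hence, for every nonzero $2p\times m$ matrix $\chi$,
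\begin{equation}\label{eq:trans}
\Pr_{g\in\Sp}\{\text{the upper half of }g^T\chi\text{ is zero}\}\le2^{-p}.
\end{equation}

Let a separate copy of $\Sp$ act on each $\theta_i$. Let $g\in\GL_j(\F_2)$ act by moving $\theta_i$ to index $gi$ and replacing $f$ by $gf$. The first action preserves the offset and the second multiplies it by $g$. The \emph{variable nodes} of level $j$ are the orbits of the group generated by these actions. We identify sets of variable nodes with invariant sets of points. The \emph{planted word} is the indicator of the planted points.

A check will be a tuple of points, called its positions. It has one edge for each position.

\emph{Root check.} Its only position is the point of level $0$.

\emph{Link checks of level $j<r$.} Choose a random $\theta$ of level $j+1$ and a random $f\in\F_2^j$. For $i\in I_j$, form $\bar\theta_i$ by stacking the $U$ parts, and likewise the $V$ parts, of $\theta_{(i,0)}$ and $\theta_{(i,1)}$. The check consists of the \emph{parent} $(\bar\theta,f)$ and the two \emph{children} $(\theta,(f,0))$ and $(\theta,(f,1))$. The vector $h^*(\bar\theta)$ consists of the first $j$ bits of $h^*(\theta)$. So a planted parent has exactly one planted child, and any other parent has none.

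\emph{Local checks of level $j\ge j_0$.} Let $a,a'\in I_j$ be distinct. Let $X$ be the vector space of all $x=(\lambda,b,U,V)$, where $b\in\F_2$, $U,V\in\F_2^{p\times m}$, and $\lambda=(A_i)_{i\notin\langle a,a'\rangle}$ is a family of $p\times p$ matrices with $A_{i+a}=A_i^T$. The element $x$ acts on $\Omega_j$ by
\begin{equation}\label{eq:act}
\theta_a\mapsto\theta_a+(U,V),\qquad f\mapsto f+ba,\qquad U_i\mapsto U_i+A_iV_{i+a}\quad(i\notin\langle a,a'\rangle).
\end{equation}
Define $X'$ in the same way with $a$ and $a'$ interchanged. Since the $V_i$ with $i\notin\langle a,a'\rangle$ do not change, this is an action of the additive group $X\times X'$. A \emph{window} is a triple $(a,a',\omega_0)$, where $\omega_0\in\Omega_j$ has $\theta_a=\theta_{a'}=0$. Within a window, $(x,x')$ stands for the point $(x,x')\cdot\omega_0$.

Call a function on $X$, or on $X'$, \emph{standard with data $(Z,z)$} if it equals
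\[
G(\lambda,b,U,V)=\ell(\lambda)+zb+\beta_Z(U,V)
\]
for some affine function $\ell$. Since $Z^*$ is symmetric, the last map in \eqref{eq:act} changes $\beta_{Z^*}(\theta_i)$ and $\beta_{Z^*}(\theta_{i+a})$ by the same amount, $\tr(A_iV_{i+a}Z^*V_i^T)$. Hence the offset of $(x,x')$ is
\begin{equation}\label{eq:offset}
\text{offset}(\omega_0)+G(x)\,a+G'(x')\,a',
\end{equation}
with $G,G'$ standard with data $(Z^*,1)$. Consequently, on every window the planted word is either zero or a product of two standard functions with data $(Z^*,1)$.

A \emph{probe} for a form $\phi(Z)=\kappa+\sum_{l=1}^ke_l^TZe_l'$ is the following random tuple of $4k$ elements of $X$ (or of $X'$). For each $l$ choose a random $(\lambda,U,V)$. Make four copies, by adding or not adding $e_l^T$ to the first row of $U$ and $e_l'^T$ to the first row of $V$. Then choose the $4k$ bits $b$ at random subject to their sum being $\kappa$. The sum over the probe of a standard function with data $(Z,z)$ is
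\begin{equation}\label{eq:probe}
\phi(Z,z):=\kappa z+\sum_le_l^TZe_l' .
\end{equation}
If $z=1$, the values of the function on the probe are uniformly distributed subject to this sum. The \emph{check of an equation} $\sum_k\phi_k\phi_k'=0$ is the concatenation of the tuples $\Pi_k\times\Pi_k'$, where $\Pi_k$ is a probe for $\phi_k$ in $X$ and $\Pi_k'$ is a probe for $\phi_k'$ in $X'$.

To obtain a local check, choose a random window, and then one of the following four types with equal probability.
\begin{enumerate}
\item The four points $(x_i,x')$, where $x'$ is random and $x_1,\ldots,x_4$ are random subject to having a common $V$ and sum zero.
\item The same with $X$ and $X'$ interchanged.
\item The check of $\phi\cdot(\phi+1)=0$, for a random form $\phi$ with one term.
\item The check of a random equation \eqref{eq:quad}, after its vectors of forms $\phi,\phi'$ have been replaced by $g\phi,g^{-T}\phi'$ for a random $g\in\GL_s(\F_2)$. The new forms are written with $s^2$ terms each.
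\end{enumerate}
The length of a check is at most an absolute constant $K$. Each position of a local check is uniform in $X\times X'$ given the window, and is therefore uniform in $\Omega_j$ given $(a,a')$. The positions of a link check are also uniform in their levels.

The planted word satisfies the link checks. It satisfies types 1 and 2 because standard functions are affine for fixed $V$, and types 3 and 4 by \eqref{eq:probe}. It violates the root check. Its syndrome is therefore known without knowing $Z^*$.

\subsection{Expansion within one level}
For a set $S\subseteq\Omega_j$, let $\upsilon(S)$ be the probability that a random local check has exactly one position in $S$. We use the same notation for a set $T\subseteq X\times X'$ in a fixed window.

The next two lemmas concern sequences of instances, in which the circuit, $m$, $j$ and $p$ may all vary. All $o(1)$ terms refer to the sequence. For Boolean functions, $\approx$ means agreement outside a set of density $o(1)$.

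\begin{lemma}\label{lem:local}
Let $p\to\infty$. Let $T\subseteq X\times X'$ have density $\mu>0$ and be invariant under the action of $\Sp$ on either factor. If $\upsilon(T)=o(\mu)$, then $\mu\ge1/4-o(1)$. If in addition $\mu\le1/4+o(1)$, then $1_T\approx G(x)G'(x')$ for standard functions $G,G'$, at least one of which has data $(0,0)$ or $(Z^*,1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Subsets of a vector space.} Consider a set $B$ of density $\nu$ in a binary vector space, and put $F=(-1)^{1_B}$. Four random points with sum zero are three-wise independent. If $F_1,\ldots,F_4$ are the values of $F$ at these points, then exactly one of the points is in $B$ with probability
\begin{equation}\label{eq:four}
\tfrac14\E\,(1-F_1)(1+F_2)(1+F_3)(1+F_4)
=2\nu(1-\nu)(1-2\nu)+\tfrac14\Big(1-\sum_\chi\hat F(\chi)^4\Big).
\end{equation}
Note that $\sum\hat F^4\le\max\hat F^2\le1$.

\emph{Step 2: Subsets of $X$.} Choose $\eta\to0$ so slowly that $2^{-p}=o(\eta^2)$ and $\upsilon(T)=o(\eta\mu)$. Let $B\subseteq X$ be $\Sp$-invariant with density $\nu$. Let $q(B)$ be the probability that exactly one of the elements $x_1,\ldots,x_4$ in a check of type 1 lies in $B$. We claim that
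\begin{enumerate}
\item[(a)] if $\nu\le1/2-\eta$, then $q(B)\ge\eta\nu/2$;
\item[(b)] if $\nu=1/2+o(1)$ and $q(B)=o(1)$, then $1_B\approx G$ for a standard $G$.
\end{enumerate}
Let $\nu_V$ be the density of the section of $B$ with a given $V$. Its variance is the Fourier weight of $1_B$ on the nontrivial characters that involve only $V$. The Fourier coefficients are constant on $\Sp$-orbits, so \eqref{eq:trans} gives $\operatorname{Var}(\nu_V)\le2^{-p}\nu$.

In case (a), Chebyshev's inequality gives $\Pr\{\nu_V>(1-\eta)/2\}\le\nu/2$. By \eqref{eq:four}, each remaining section contributes at least $\eta\nu_V$. This proves (a).

In case (b), $\nu_V=1/2+o(1)$ for almost all $V$. By \eqref{eq:four} there are affine functions $L_V$ with $1_B\approx L_V(\lambda,b,U)$. By the symmetry between $U$ and $V$, also $1_B\approx L_U(\lambda,b,V)$, which is affine in $V$. So for random $V_1,\ldots,V_4$ with sum zero, the affine function $\sum_iL_{V_i}$ vanishes at a random argument with probability $1-o(1)$. It is therefore identically zero with probability $1-o(1)$. Fix a typical $V_4$ and apply F2 to $V\mapsto L_{V+V_4}+L_{V_4}$. We obtain $1_B\approx G$, where $G$ is affine in $(\lambda,b,U)$ and affine in $V$.

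Distinct functions of degree at most two differ on at least a quarter of the points, so $G$ is exactly $\Sp$-invariant. Consider the maps $(U,V)\mapsto(gU,g^{-T}V)$. They fix no nonzero linear function of $U$ or of $V$. Hence $G$ is an affine function of $(\lambda,b)$ plus an invariant bilinear function of $(U,V)$. In the latter, the $p\times p$ matrix that couples a given column of $U$ to a given column of $V$ commutes with $\GL_p(\F_2)$, and is thus scalar. So the bilinear part is $\beta_Z$ for some $Z$, proving (b).

\emph{Step 3: The product structure.} Let $A'$ be the set of $x'$ for which the section $T_{x'}\subseteq X$ has density greater than $1/2-\eta$. Define $A\subseteq X$ likewise. The densities $\nu,\nu'$ of $A,A'$ are at most $\mu/(1/2-\eta)$. We have $\E_{x'}q(T_{x'})\le4\upsilon(T)$, and similarly for the other factor. By (a), the part of $T$ outside $A\times A'$ has density at most $16\upsilon(T)/\eta=o(\mu)$. Therefore
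\[
(1-o(1))\mu\le\nu\nu'\le(4+o(1))\mu^2 ,
\]
which gives $\mu\ge1/4-o(1)$. If $\mu=1/4+o(1)$, it also gives $\nu,\nu'=1/2+o(1)$ and $1_T\approx1_{A\times A'}$. A typical $x'\in A'$ then has $1_{T_{x'}}\approx1_A$ and $q(T_{x'})=o(1)$. By (b), applied to both factors, $1_T\approx GG'$ with $G,G'$ standard.

\emph{Step 4: The data.} Checks have bounded length and uniform positions, so the support of $GG'$ also has $\upsilon=o(1)$. Suppose that the data $(Z,z)$ of $G$ and $(Z',z')$ of $G'$ are both nonzero.

Let $\phi$ have one term and $\phi(Z,z)=1$. Then, with probability at least $1/4$, a probe for $\phi$ has exactly one element with $G=1$. This is clear if $z=1$. If $z=0$, then $Z\ne0$, and the second rows of $U$ and $V$ add the same independent bit to all four values. That bit takes each value with probability at least $1/4$, and it interchanges the weights $1$ and $3$. The same holds for $G'$.

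The checks of type 3 thus show that
\[
\phi(Z,z)\,\big(\phi(Z',z')+z'\big)=0
\]
for almost all $\phi=(\kappa,e,e')$. The left side has degree at most four, so this holds for all $\phi$. Choose $e'$ such that the vectors $(Ze',z)$ and $(Z'e',z')$ are both nonzero, and then choose $(e,\kappa)$ to have inner product $1$ with both. This shows that $z'=1$. Hence $\phi(Z,z)=1$ implies $\phi(Z',1)=1$. If $z$ were $0$, flipping $\kappa$ would contradict this implication, so $z=1$. Choosing, for each $(e,e')$, the $\kappa$ with $\phi(Z,1)=1$ now gives $Z=Z'$.

Suppose that $Z\ne Z^*$, and consider a check of type 4. With probability at least $\zeta$ its equation is violated. Given this, with probability at least $2^{-s}$ the vector $g\phi(Z)$ is $(1,0,\ldots,0)$, and then the first entry of $g^{-T}\phi'(Z)$ is $1$. Given this, with probability bounded below by an absolute constant, $\Pi_1$ and $\Pi_1'$ each contain exactly one element of the respective support, and $\Pi_2,\ldots,\Pi_s$ contain none. The check then has exactly one position in the support of $GG'$. This contradicts $\upsilon=o(1)$, so $Z=Z^*$.
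\end{proof}

We next show that density $1/4$ is also essentially the most that a small set can have in its typical window. Let $P_{a,a'}$ be the orthogonal projection that averages a function on $\Omega_j$ over the action of $X\times X'$, and put
\[
\cE(F)=\E_{a\ne a'}\|P_{a,a'}F\|^2 .
\]
Index the characters of $\Omega_j$ by $(\chi,\xi)$, where $\chi_i=(\chi_i^U,\chi_i^V)$ is paired with $\theta_i$ and $\xi$ is paired with $f$. The \emph{support} of $\chi$ is $\{i:\chi_i\ne0\}$. Denote its density in $I_j$ by $\sigma(\chi)$.

\begin{lemma}\label{lem:spec}
Let $j,p\to\infty$, and let $F$ be a real function on $\Omega_j$ that is invariant under all the copies of $\Sp$.
\begin{enumerate}
\item If $\E F=0$, then $\cE(F)\le(1/4+o(1))\|F\|^2$.
\item If $\hat F$ is supported on characters with $0<\sigma(\chi)\le1/10$, then $\cE(F)\le(1/100+o(1))\|F\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
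Let $\Gamma$ average over the copies of $\Sp$, and let $Q=\Gamma(\E P_{a,a'})\Gamma$, so that $\cE(F)=\langle F,QF\rangle$. In the basis of characters, $Q$ is the symmetric substochastic matrix of the following random step.
\begin{enumerate}
\item[(i)] Apply a random element of $\Sp$ to each $\chi_i$.
\item[(ii)] Choose $a,a'$. Stop unless $\chi_a=\chi_{a'}=0$ and $\xi\cdot a=\xi\cdot a'=0$.
\item[(iii)] For a random $\lambda$, add $A_i^T\chi_i^U$ to $\chi_{i+a}^V$ for each $i\notin\langle a,a'\rangle$. Do the same in direction $a'$.
\item[(iv)] Repeat (i).
\end{enumerate}
A character with $\chi=0$ and $\xi\ne0$ is an eigenvector with eigenvalue at most $1/4$.

Now let $\chi\ne0$ have support $B$, and let $B'$ be its support after the step. Fix $\eta\in(0,1/4)$ and $\tau>0$. Condition on a choice of $a,a'$ for which the step does not stop, so that $a,a'\notin B$. Put
\[
B_0=B\setminus\{a+a'\},\qquad B^+=B\cup(B_0+a)\cup(B_0+a').
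\]
Then $B'\subseteq B^+$. By \eqref{eq:trans}, each $i\in B$ has $\chi_i^U\ne0$ after (i), except with probability $2^{-p}$. In that case $i\in B'$, and if $i\in B_0$, each of $i+a$ and $i+a'$ is in $B'$ except with probability $2^{-p}$. Thus $\E|B^+\setminus B'|\le2^{1-p}|B^+|$. Step (iii) acts invertibly within each coset of $\langle a,a'\rangle$, so we always have $|B'|\ge|B|/4\ge|B^+|/12$. Since $y^{-\tau}$ is Lipschitz on $[1/12,1]$,
\begin{equation}\label{eq:lyap}
\E|B'|^{-\tau}\le(1+o(1))|B^+|^{-\tau}.
\end{equation}

Call $a$ \emph{neutral} if $a\notin B$ and $|(B+a)\setminus B|\le2\eta|B|$. Since $\sum_a|B\cap(B+a)|\le|B|^2$, the fraction of neutral $a$ is at most
\[
\min\Big\{\frac{\sigma(\chi)}{1-2\eta},\,1-\sigma(\chi)\Big\}\le\frac{\min\{\sigma(\chi),1/2\}}{1-2\eta}.
\]
If $a,a'\notin B$ are not both neutral, then $|B^+|\ge(1+2\eta)|B|-1_{\{a+a'\in B\}}$. This is at least $(1+\eta)|B|$ unless $|B|<1/\eta$ and $a+a'\in B$, an event of probability $o(1)$. Averaging \eqref{eq:lyap} over $a,a'$, we find that the positive function $w(\chi,\xi)=|B|^{-\tau}$ satisfies, uniformly in $\chi\ne0$,
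\[
\frac{(Qw)(\chi,\xi)}{w(\chi,\xi)}\le\Big(\frac{\min\{\sigma(\chi),1/2\}}{1-2\eta}\Big)^2+(1+\eta)^{-\tau}+o(1).
\]
A symmetric nonnegative matrix $Q'$ with $Q'w\le\rho w$ for a positive $w$ has norm at most $\rho$. Apply this to the principal submatrices of $Q$ on $\{\chi\ne0\}$ and on $\{0<\sigma(\chi)\le1/10\}$. Taking $\eta$ small and then $\tau$ large proves both assertions.
\end{proof}

\begin{lemma}\label{lem:level}
There are absolute constants $j_1$ and $\epsilon_0>0$ with the following property. If $j,p\ge j_1$ and $S\subseteq\Omega_j$ is an invariant set of density $\mu\le\epsilon_0$ with no planted point, then $\upsilon(S)\ge\epsilon_0\mu$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of instances with $j,p\to\infty$, $0<\mu\to0$ and $\upsilon(S)=o(\mu)$.

Choose a random window and a random $(x,x')$, and condition on the resulting point $\omega$ lying in $S$. Denote the conditional expectation by $\E_S$. Then $\omega$ is uniform in $S$ and independent of $(a,a')$. Let $T\subseteq X\times X'$ be the preimage of $S$ in the window, and let $\mu_T$ be its density. The window is drawn with probability proportional to $\mu_T$. Hence, using Lemma \ref{lem:spec},
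\[
\E_S\frac{\upsilon(T)}{\mu_T}=\frac{\upsilon(S)}{\mu}=o(1),\qquad
\E_S\,\mu_T=\frac{\cE(1_S)}{\mu}\le\mu+\frac14+o(1).
\]
By the first relation and Lemma \ref{lem:local}, $\mu_T\ge1/4-o(1)$ with probability $1-o(1)$. In particular,
\begin{equation}\label{eq:lower}
\cE(1_S)\ge(1/4-o(1))\mu .
\end{equation}
By the second relation, $\mu_T=1/4+o(1)$ with probability $1-o(1)$. So the second conclusion of Lemma \ref{lem:local} holds with probability $1-o(1)$.

To \emph{refresh} a point at $a$ means to replace $\theta_a$ by a random pair, and to add to $f$ the multiple of $a$ that keeps the offset unchanged. Let $\rho(\omega,a)$ be the probability that this takes $\omega$ out of $S$. Within a window, refreshing at $a$ preserves the uniform measure and leaves $x'$, $\lambda$ and $b+\beta_{Z^*}(U,V)$ unchanged. It therefore preserves every standard function on $X$ with data $(0,0)$ or $(Z^*,1)$. The same is true of $a'$ and $X'$. Hence, in almost every window, at least one of $\rho(\cdot,a)$ and $\rho(\cdot,a')$ has average $o(1)$ over $T$. It follows that
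\[
\big(\E_S\,\rho(\omega,a)\big)^2\le\E_S\big[\rho(\omega,a)\rho(\omega,a')\big]+\frac1{|I_j|}=o(1).
\]

Now use the offset as a coordinate, and put $F(\theta,y)=1_S(\theta,y+h^*(\theta))$. This change of coordinates commutes with the actions of $\Sp$ and $\GL_j(\F_2)$. By \eqref{eq:offset} it permutes the orbits of $X\times X'$. Thus $F$ is invariant and $\cE(F)=\cE(1_S)$. In the new coordinates, refreshing at $a$ just resamples $\theta_a$, so
\[
\sum_{\chi,\xi}\sigma(\chi)\hat F(\chi,\xi)^2=\mu\,\E_S\,\rho(\omega,a)=o(\mu).
\]
Hence the Fourier weight on $\sigma(\chi)>1/10$ is $o(\mu)$. The function $y\mapsto\E_\theta F(\theta,y)$ vanishes at $y=0$, because $S$ has no planted point. It is constant on $y\ne0$, by invariance under $\GL_j(\F_2)$. So the Fourier weight on $\chi=0$ is at most $2\mu^2=o(\mu)$.

Since $\sqrt{\cE}$ is a seminorm bounded by $\|\cdot\|$, the second part of Lemma \ref{lem:spec} gives $\cE(F)\le(1/100+o(1))\mu$. This contradicts \eqref{eq:lower}.
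\end{proof}

\subsection{Expansion of the whole graph}
Fix $j_0\ge j_1$ such that $3K/(2^{j_0}-1)\le\epsilon_0/2$, and put $w_j=(3/2)^j$. Each of our $O(r)$ distributions on checks is a uniform choice from a list of size $2^{O(2^rm+4^r)}$. Let $D$ be $2^{r+1}$ times the product of the sizes of these lists. By repeating the lists, form a Tanner graph $\mathcal H$ with $D$ root checks, $Dw_j$ link checks of level $j$ for $0\le j<r$, and $Dw_j$ local checks of level $j$ for $j_0\le j\le r$. This takes time \eqref{eq:time}, and every variable node has even degree.

Since positions are uniform, a set $S$ of variable nodes with density $\mu_j$ in $\Omega_j$ satisfies
\begin{equation}\label{eq:edges}
D\sum_jw_j\mu_j\le e(S)\le(K+3)D\sum_jw_j\mu_j .
\end{equation}
In particular, the number $E$ of edges is between $Dw_r$ and $3(K+3)Dw_r$. The planted word is incident to at most $4(K+3)D=O((2/3)^rE)$ edges.

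\begin{lemma}\label{lem:all}
The graph $\mathcal H$ is a unique-neighbor expander whose parameters are absolute constants.
\end{lemma}

\begin{proof}
Let $e(S)\le\epsilon_0E/(3K+9)$, so that $\mu_r\le\epsilon_0$. Write $\mu_j=\mu_j^++\mu_j^-$, where $\mu_j^+$ is the density of the planted points of $S$. Let $u_j$ and $v_j$ be the fractions of the local and link checks of level $j$ that have exactly one position in $S$. Then
\[
M:=u(S)/D=\mu_0^++\sum_{j<r}w_jv_j+\sum_{j\ge j_0}w_ju_j .
\]
By \eqref{eq:edges} it suffices to show that $\sum_jw_j\mu_j=O(M)$.

Let $j\ge j_0$. By \eqref{eq:offset}, a non-planted point shares a local check with a planted one only if its offset is in $\langle a,a'\rangle$. For a given point this has probability $3/(2^j-1)$. Applying Lemma \ref{lem:level} to the non-planted part of $S$ gives
\begin{equation}\label{eq:self}
u_j\ge\Big(\epsilon_0-\frac{3K}{2^j-1}\Big)\mu_j^-\ge\frac{\epsilon_0}2\mu_j^-\qquad\text{if }\mu_j^-\le\epsilon_0 .
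\end{equation}
A non-planted parent has two non-planted children. A planted child has a planted parent and a non-planted sibling. Therefore
\begin{align}
\mu_j^-&\le2\mu_{j+1}^-+v_j,\label{eq:up}\\
2\mu_{j+1}^+&\le\mu_j^++2\mu_{j+1}^-+v_j.\label{eq:down}
\end{align}

Let $k\in[j_0,r]$ be the smallest index such that $\mu_j^-\le\epsilon_0$ for all $j\ge k$. By \eqref{eq:self}, $\sum_{j\ge k}w_j\mu_j^-=O(M)$. If $k=j_0$, then $j_0$ applications of \eqref{eq:up} give the same bound for the lower levels. If $k>j_0$, then
\[
\epsilon_0<\mu_{k-1}^-\le2\mu_k^-+v_{k-1}.
\]
Hence $w_{k-1}=O(M)$, and so $\sum_{j<k}w_j\le3w_{k-1}=O(M)$. In both cases $\sum_jw_j\mu_j^-=O(M)$.

Finally, multiply \eqref{eq:down} by $w_{j+1}/2=3w_j/4$ and sum over $j$. This yields
\[
\sum_jw_j\mu_j^+\le\frac34\sum_jw_j\mu_j^++\sum_jw_j\mu_j^-+M ,
\]
so $\sum_jw_j\mu_j^+=O(M)$ as well.
\end{proof}

\subsection{Proofs of the theorems}
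\begin{proof}[Proof of Theorem \ref{thm:red}]
We make $\mathcal H$ regular in three steps. Each step changes the size, the expansion parameters and the relative weight of the planted word by factors that depend only on $c$ and $d$. After each step, the planted word still violates exactly the root checks.

\emph{Splitting the checks.} Replace each check of degree $k>3$ by a chain of $k-2$ checks of degree three, joined by $k-3$ new variables that hold partial sums. Let $S$ be a small set, and let $S_0$ be its set of old variables. If $S$ meets a chain, but in at most one of its $k$ original edges, then the chain contains a unique neighbor of $S$, because a forest with an edge has at least two leaves. Hence $u(S)\ge u_{\mathcal H}(S_0)+L$, where $L$ is the number of chains that are met only in new variables. Also $e(S)=O(e(S_0)+L)$. So expansion is preserved. The planted word is nonzero only in chains that it met before.

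\emph{Splitting the variables.} Replace each variable by one copy for each of its edges. Join the copies by equality checks along a $(c-1)$-regular multigraph from F5. Every variable now has degree $c$, and there are no parallel edges. For a small set $S$ of copies, let $S_0$ consist of the old variables that have more than half of their copies in $S$. Then $e(S_0)\le2|S|$. Let $\Delta$ be the size of the symmetric difference between $S$ and the set of all copies of $S_0$. The equality checks give $u(S)\ge h\Delta$. The other checks give
\[
u(S)\ge u(S_0)-\Delta\ge\epsilon'(|S|-\Delta)-\Delta ,
\]
where $\epsilon'$ is the previous expansion constant. Together these give $u(S)=\Omega(|S|)$.

\emph{Padding the checks.} Take $d$ disjoint copies of the graph. Raise the degree of every check to $d$ by attaching new variables, each to one check. Their number is a multiple of $d$ and is proportional to the size of the graph. Place on the new variables a random $(c-1,d)$-regular Tanner graph with new check nodes, and extend the planted word by zeros. The result is $(c,d)$-regular. By F5, with probability bounded away from zero, the random graph is simple and has vertex expansion $3/5$. Split a small set $S$ into its old part $S_1$ and its new part $S_2$. The new checks give $u(S)\ge(c-1)|S_2|/5$, and the old checks give $u(S)\ge\Omega(|S_1|)-|S_2|$. Again $u(S)=\Omega(|S|)$.

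It remains to locate the assignment. Consider the point of level $1$ with $f=1$ whose matrices $U_1,V_1$ have first rows $e^T,e'^T$ and are otherwise zero. The planted word takes the value $e^TZ^*e'$ there. So all entries of $Z^*$ occur in known coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\alpha,\epsilon$ from Theorem \ref{thm:red}. Suppose that a decoder corrects $\gamma N$ errors in time $2^{(\log N)^{2-\eta}}$, where we may assume $\eta<1$. Choose a constant $r\ge j_0$ with $C(2/3)^r\le\gamma$.

Given a formula with $n$ clauses, apply F1 and then Theorem \ref{thm:red}. The graph has $\log N\le\sqrt n(\log n)^{O(1)}$. Use Gaussian elimination to find a word with the given syndrome, if there is one, and run the decoder on it for the allowed time. Subtract the output from the word, read off an assignment, and test it on the formula.

If the formula is satisfiable, then with probability $\Omega(1/n)$ the graph is an $(\alpha,\epsilon)$ unique-neighbor expander and the word is a codeword plus the planted word, whose weight is at most $\gamma N$. We then find a satisfying assignment with probability at least $2/3$. Repeating $O(n)$ times decides satisfiability in time $2^{o(n)}$, contrary to rETH.
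\end{proof}

Notes:
\begin{enumerate}
\item For polynomial time decoders, a weaker hypothesis suffices: that 3-CNF satisfiability with $n$ clauses has no randomized algorithm with running time $2^{\sqrt n(\log n)^{O(1)}}$.
\item The running time includes any preprocessing of the graph. The theorem does not exclude decoders that are tailored to each graph by an unbounded computation.
\item The hard graphs are atypical. Almost all codes with the same degrees can be decoded from a constant fraction of errors \cite{zp,bur08}. Theorem \ref{thm:main} shows that such results must use more about the graph than unique-neighbor expansion, and hence more than linear minimum distance or linear stopping distance.
\end{enumerate}

\section{Extensions}\label{sec:ext}
\subsection{A vanishing fraction of errors}
\begin{theorem}
Under the assumptions of Theorem \ref{thm:main}, and for the same class of graphs, no polynomial time decoder corrects $N/(\log N)^{1/6}$ errors.
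\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:red} with $r=\lfloor\frac14\log_2n\rfloor$. By \eqref{eq:time}, the reduction takes time $2^{n^{3/4+o(1)}}$, so $(\log N)^{-1/6}\ge n^{-1/8-o(1)}$. The fraction of errors is $C(2/3)^r=O(n^{-1/7})$, which is smaller for large $n$. The proof of Theorem \ref{thm:main} now applies.
\end{proof}

\subsection{Vertex expansion}
\begin{theorem}
Theorem \ref{thm:main} remains true if the graphs are also required to have vertex expansion $1/2-1/(2c)$ for all sets of size at most $\alpha N$.
\end{theorem}

\begin{proof}
Let $S=S_1\cup S_2$ as in the padding step. Each variable in $S_1$ lies in $c-1$ equality checks, and each of these contains only two old variables. This gives at least $(c-1)|S_1|/2$ neighbors. The new checks give at least $3(c-1)|S_2|/5$ further neighbors.
\end{proof}

It was shown in \cite{vid} that vertex expansion $1/2$ does not suffice for decoding, since the minimum distance may then be two. We now see that vertex expansion $\delta<1/2$ remains insufficient for efficient decoding when the code is also promised to have linear minimum distance, and even unique-neighbor expansion.

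\section{Conclusion}\label{sec:conc}
Assuming rETH, we have shown that unique-neighbor expansion does not make it possible to correct any constant fraction of worst case errors in polynomial time, although it does so for erasures. This holds for all regular degrees $d>c\ge4$.

Several questions remain. Our reduction has subexponential size, and we do not know whether the problem is NP-hard. Our constant $\epsilon$ is small, and it would be interesting to find the largest $\epsilon$ for which hardness persists. We also do not know whether some fixed family of unique-neighbor expander codes has no decoding circuits of polynomial size.

\end{document}
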